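\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{hyp}{Assumption (H): Few disagreements}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\capt}{Cap}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Once-reinforced random walk: a short proof]
{A short proof of transience and diffusivity for once-reinforced random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Elboim and Kozma that
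weakly once-reinforced random walk on $\ZZ^d$, $d\ge 6$, is transient and scales
to Brownian motion.

The main estimate says that, with high probability, every vertex is within
distance $o(\log T)$ of a vertex from which a new walk is unlikely to hit the
first $T$ steps of the trajectory. The walker can therefore lose its memory just
by following a prescribed path. This makes it unnecessary to study relaxed times
or to prove any independence between different regions of space.
\end{abstract}

\maketitle

\section{Introduction}

Give every edge of $\ZZ^d$ weight $1$, let a walker choose its steps with
probabilities proportional to the weights, and raise the weight of an edge to
$1+a$ when it is crossed for the first time. This is the once-reinforced random
walk (ORRW) of Davis \cite{Davis}. Sidoravicius conjectured that for $d\ge3$ it
is transient for small $a$ and recurrent for large $a$; see \cite[\S1.1]{EK} for
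the history of the problem. Our purpose is to give a simpler proof of the
following theorem of Elboim and Kozma \cite{EK}.

\begin{thm}\label{thm:main}
For every $d\ge6$ and every sufficiently small $a>0$, the ORRW $W$ on $\ZZ^d$
almost surely visits each vertex finitely many times. Furthermore, for some
$\sigma=\sigma(a,d)\in[\frac{0.9}{\sqrt d},\frac{1.1}{\sqrt d}]$,
\[
\Big\{\frac{W(st)}{\sqrt t}\Big\}_{s\ge0}\longrightarrow\{\sigma B(s)\}_{s\ge0}
\qquad\text{as }t\to\infty,
\]
weakly in $C[0,K]$ for every $K>0$. Here $W$ is interpolated linearly and $B$ is
a standard $d$-dimensional Brownian motion.
\end{thm}

The proof uses only textbook probability. No earlier result on ORRW is assumed.

\subsection{Previous work}
The model is well understood on trees. It is transient on regular trees
\cite{DKL}, has a phase transition on certain trees of polynomial growth
\cite{KS}, and its critical parameter on a general tree was found in \cite{CKS}.
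Recurrence on $\ZZ\times\Gamma$, for a finite graph $\Gamma$ and large $a$, was
shown in \cite{KSS}. On $\ZZ^d$, lower bounds on the size of the range that hold
for every $a$ are due to Collevecchio and Tarr\`es \cite{CT1} and to Bou-Rabee
and Peres \cite{BP}.

We know of two proofs of Theorem~\ref{thm:main}. The original one \cite{EK}
adapts a multiscale induction that Elboim and Sly \cite{ES} developed for the
interchange process. The second, by Collevecchio and Tarr\`es \cite{CT2},
combines such an induction with a change of measure and a percolation
representation. It takes over fifty pages, but it also covers dimensions $4$ and
$5$ and other periodic lattices, which our argument does not.

\subsection{The method of proof}
Restart the walk at some time $s$: erase its memory but keep its source of
randomness. Our only inductive assumption is that, up to any time $t\le T$, the
original and the restarted walk take different steps at most $t^{o(1)}$ times,
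with very high probability. Then $W$ is close to a sum of independent pieces, and
in \S\ref{sec:diff} we read off three estimates that are familiar for such sums.

To continue the induction we show in \S\ref{sec:cap} that the trajectory is hard
to hit. For simple random walk, the last exit decomposition bounds the
probability of hitting a set $A$ by the sum over $z\in A$ of the Green function
at $z$ times the probability of escaping $A$ from $z$. We prove a version of this
for ORRW. When $A$ is the trajectory itself, each escape probability is a chance
that the walker had to leave its past behind. For this reason the sum, a weighted
capacity, has an exponential tail. We deduce that a walk started at a random
point of any box of radius $\log^{0.9}T$ is unlikely to hit $W[0,T]$.

The size of this box is what makes the rest easy (\S\ref{sec:concat}). Whatever
the environment, following a given path of length $C\log^{0.9}T$ has probability
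$T^{-o(1)}$. So after each disagreement the two walks have probability
$T^{-o(1)}$ to move together to a good starting point and never disagree again.
Hence they disagree only $T^{o(1)}$ times.

\subsection{Comparison with \texorpdfstring{\cite{EK} and \cite{CT2}}{earlier proofs}}
Several ideas below are borrowed. Proving diffusivity by an induction in which
the walk is compared with a concatenation of independent walks comes from
\cite{ES,EK}, and our assumption is close to the concatenation lemma of
\cite[\S3]{EK} and the restart estimate of \cite{CT2}. The principle that capacity
cannot grow without giving the walker chances to escape is from \cite[\S5]{EK}.
So is the device of taking the last exit from a neighbourhood of $A$ and joining
it to $A$ through an empty ball, and Lemma~\ref{lem:ball} is a crude form of the
estimate in \cite[\S4.5]{EK}. The possibility of working with hitting
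probabilities in place of volumes is mentioned, but not pursued, in
\cite[\S1.3]{EK}.

What is new is that the capacity argument is run at all scales down to
$o(\log T)$. Two things allow this. The weighted capacity obeys a tail bound with
no hypotheses at all (Lemma~\ref{lem:cap}), and the passage from capacity to
hitting probabilities is a statement about a fixed set, proved by descending
through the scales (Lemma~\ref{lem:exit}). In \cite{EK} the capacity argument
stops at a small power of $T$. Lower scales are treated by relaxed times, by an
inductive assumption that is uniform over an adversary outside a box (the demon),
by a product bound for distant boxes and by volume exhaustion. The proof in
\cite{CT2} also uses estimates that are uniform over the outside of a ball, and a
product bound. We need none of these. Nor do we need the Brownian approximation
that both papers use inside the induction.

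\subsection{Preliminaries}\label{sec:prelim}
Throughout, $d\ge6$ and $0<a\le\frac12$. The walk starts at $W(0)=0$, and
\emph{step $t$} leads from $W(t-1)$ to $W(t)$. An edge is \emph{reinforced}, and
has weight $1+a$, once it has been crossed in either direction. We write
$W[s,t]=\{W(s),\dots,W(t)\}$.

Given the past, each of the $2d$ directions has probability at least
$\frac1{2d(1+a)}\ge\frac{1-a}{2d}$. We may therefore build $W$ from i.i.d.\
uniform variables $U_1,U_2,\ldots\in[0,1]$ as follows. Split $[a,1]$ once and for
all into $2d$ equal intervals, one for each direction. If $U_t\ge a$, then step
$t$ is called \emph{free}, and it goes in the direction whose interval contains
$U_t$. If $U_t<a$, we use a partition of $[0,a)$ that makes the total
probabilities correct and depends only on the directions of the reinforced edges
at $W(t-1)$.

Let $\FF_s=\sigma(U_1,\dots,U_s)$. The \emph{restarted walk} $W_s$ is built in the
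same way from $U_{s+1},U_{s+2},\dots$, starting at the origin with no reinforced
edges. It has the law of $W$ and is independent of $\FF_s$. Its law is unchanged
if we condition step $s+1$ to be free, since its first step is uniform in either
case.

\begin{lem}[Locality]\label{lem:local}
Suppose that for each $0\le j<n$, either $W(s)+W_s(j)\notin W[0,s]$ or step
$s+j+1$ is free. Then $W(s+j)=W(s)+W_s(j)$ for all $0\le j\le n$.
\end{lem}

\begin{proof}
Use induction on $j$. A free step does not depend on the environment. At a vertex
outside $W[0,s]$ every reinforced edge was crossed after time $s$, so the two
walks see the same reinforced directions.
\end{proof}

We write $|\cdot|$ for the Euclidean norm, $\dist$ for Euclidean distance, and
$\|\cdot\|_q$ for the $L^q$ norm of a random variable or the $\ell^q$ norm of a
function on $\ZZ^d$. An integer is \emph{dyadic} if it is one of $1,2,4,\dots$.
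The positive constants $c,C$ may change between occurrences. They depend on $d$
alone, and so do the rate of convergence in every $o(1)$ and the meaning of
`large' and `small'.

\section{Setting up the induction}

Call $u>s$ a \emph{disagreement} of $W$ and $W_s$ if $U_u$ moves these two walks
in different directions. Let $N(s,t)$ be the number of disagreements in $(s,t]$,
and let $N(t)=\max_{0\le s\le t}N(s,t)$. Then
\begin{equation}\label{eq:concat}
|W(s+j)-W(s)-W_s(j)|\le 2N(t)\qquad\text{whenever }s+j\le t.
\end{equation}
A free step is never a disagreement, so
\begin{equation}\label{eq:trivial}
\PP(N(t)>0)\le at.
\end{equation}
For $t\ge1$ set
\[
\ell(t)=\exp(\log^{0.95}t),\qquad\delta(t)=\exp(-\log^{1.05}t).
\]
Thus $\ell$ grows more slowly, and $\delta$ decays faster, than any power of $t$.

\begin{hyp}
We say that {\rm(H)} holds at time $t$ if
\[
\PP\big(N(t)>\ell(t)\big)\le\delta(t).
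\]
\end{hyp}

The base of the induction will come from \eqref{eq:trivial}. The step is the
following.

\begin{thm}\label{thm:step}
There are $a_0>0$ and $T_0\in\mathbb N$, depending only on $d$, such that if
$a\le a_0$, $T\ge T_0$ and {\rm(H)} holds at times $1,\dots,T$, then {\rm(H)}
holds at time $T+1$.
\end{thm}

In \S\S\ref{sec:diff}--\ref{sec:concat} we prove Theorem~\ref{thm:step}. There we
assume that $a$ is small, that $T$ is large, and that (H) holds at times
$1,\dots,T$.

\section{Diffusivity}\label{sec:diff}

\subsection{Moments}
Let $X$ be the first coordinate of $W$ and let $\sigma_t=\|X(t)\|_2/\sqrt t$. The
law of $W$ is invariant under the lattice symmetries that fix the origin, so
$W(t)$ is symmetric and has covariance matrix $\sigma_t^2t\,\mathrm{Id}$.

\begin{lem}\label{lem:moments}
For every dyadic $t\le T$,
\[
\sigma_t\in\Big[\frac{0.9}{\sqrt d},\frac{1.1}{\sqrt d}\Big]
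\qquad\text{and}\qquad\EE\max_{s\le t}|W(s)|^4\le Ct^2.
\]
\end{lem}

\begin{proof}
Since $N(t)\le t$, it follows from \eqref{eq:trivial} and (H) that
$\|2N(t)\|_4\le\eta_t\sqrt t$ for $t\le T$, where
\[
\eta_t=2t^{-1/2}\min\big\{t(at)^{1/4},\ \ell(t)+t\delta(t)^{1/4}\big\}.
\]
By dominated convergence, the sum of $\eta_t$ over all dyadic $t$ tends to $0$
with $a$. We take $a$ so small that this sum is at most $0.1/\sqrt d$.

Let $t$ be dyadic with $2t\le T$, and let $X'$ be the first coordinate of $W_t$.
By \eqref{eq:concat}, $X(2t)$ is within $2N(2t)$ of $X(t)+X'(t)$, a sum of two
i.i.d.\ centred variables. Hence
\begin{equation}\label{eq:cauchy}
|\sigma_{2t}-\sigma_t|\le\eta_{2t}.
\end{equation}
As $\sigma_1=1/\sqrt d$, the first claim follows. For the same reason
$\alpha_t=\|X(t)\|_4/\sqrt t$ satisfies
\[
\alpha_{2t}\le\big(\tfrac12\alpha_t^4+\tfrac32\sigma_t^4\big)^{1/4}+\eta_{2t}
\le\big(\tfrac12\alpha_t^4+0.1\big)^{1/4}+0.1,
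\]
so $\alpha_t\le1$ by induction. Finally, let
$\beta_t=\|\max_{s\le t}|X(s)|\,\|_4/\sqrt t$. We have
\[
\max_{s\le2t}|X(s)|\le|X(t)|
+\max\Big\{\max_{s\le t}|X(s)|,\ \max_{s\le t}|X'(s)|\Big\}+2N(2t),
\]
and therefore
$\beta_{2t}\le2^{-1/2}\alpha_t+2^{-1/4}\beta_t+\eta_{2t}\le1+2^{-1/4}\beta_t$.
Thus $\beta_t\le7$ by induction.
\end{proof}

\subsection{Transition probabilities}

\begin{lem}\label{lem:heat}
For all $1\le t\le T$ and $x\in\ZZ^d$ we have $\PP(W(t)=x)\le Ct^{-2.95}$.
\end{lem}

\begin{proof}
We may assume that $t$ is large. Let $q=\lceil\log^2t\rceil$. Cut $[0,t]$ into
consecutive intervals, taking $q$ intervals of length $s$ for each dyadic
$s\le t/(2q)$ and one more interval for what remains. Let $S$ be the sum of
$W_u(s)$ over all these intervals $[u,u+s]$. The summands are independent, and
\eqref{eq:concat} gives $|W(t)-S|\le CN(t)\log^3t$.

Let $\varphi_s(\xi)=\EE\cos(\xi\cdot W(s))$ be the characteristic function of
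$W(s)$. By Lemma~\ref{lem:moments} and the inequalities
$1-\frac{u^2}2\le\cos u\le1-\frac{u^2}2+\frac{u^4}{24}$, there is $c_0\in(0,1)$
such that $|\varphi_s(\xi)|\le1-c$ whenever $s\le T$ is dyadic and
$c_0/2\le s|\xi|^2\le c_0$. If $2c_0q/t\le|\xi|^2\le c_0$, this applies to some
dyadic $s\le t/(2q)$. By parity, $|\varphi_s|$ is invariant under translation by
$\bar\pi=(\pi,\dots,\pi)$. At points of the torus $(\mathbb R/2\pi\ZZ)^d$ at
distance at least $\sqrt{c_0}$ from both $0$ and $\bar\pi$ we have
$|\varphi_1(\xi)|=|\frac1d\sum_i\cos\xi_i|\le1-c$.

Each length was used $q$ times, so $|\EE e^{i\xi\cdot S}|\le e^{-cq}$ outside a
subset of the torus of volume $C(q/t)^{d/2}$. By Fourier inversion,
$\PP(S=y)\le C(q/t)^{d/2}+e^{-cq}$ for all $y$. With (H) this gives
\[
\PP(W(t)=x)\le\delta(t)+\big(C\ell(t)\log^3t\big)^d\max_y\PP(S=y)
\le t^{-d/2+o(1)},
\]
which suffices because $d\ge6$.
\end{proof}

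\subsection{Entering a ball}
A walk that starts on the boundary of a ball has a polynomial chance to get deep
inside without touching the boundary again. The exponent will not matter.

\begin{lem}\label{lem:ball}
Let $y\in\ZZ^d$, and suppose that $R=|y|$ is large and $R^3\le T$. There is a
deterministic time $s\le CR^2$ such that
\[
\PP\big(|W(j)-y|<R\text{ for all }1\le j\le s,\ \ |W(s)-y|\le R/2\big)\ge R^{-C}.
\]
\end{lem}

\begin{proof}
Call $D(w)=R-|w-y|$ the depth of $w$. We increase the depth geometrically, paying
a constant factor each time. By Lemma~\ref{lem:moments}, symmetry, and the
Paley--Zygmund and Markov inequalities, there are constants $c_1\le1\le C_1$ such
that
\begin{equation}\label{eq:PZ}
\PP\Big(W(t)\cdot v\ge c_1\sqrt t,\ \ \max_{j\le t}|W(j)|\le C_1\sqrt t\Big)\ge c_1
\end{equation}
for every unit vector $v$ and every dyadic $t\le T$. Put $\kappa=c_1/(4C_1^2)$ and
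$\gamma=c_1\kappa/8$. For $1/\kappa\le\rho\le R/2$ choose a dyadic $t=t(\rho)$ with
$\kappa\rho/2\le\sqrt t\le\kappa\rho$. We claim that if $D(w)\ge\rho$ then
\begin{equation}\label{eq:deeper}
\PP\Big(\max_{j\le t}|W(j)|\le\rho/4,\ \ D(w+W(t))\ge(1+2\gamma)\rho\Big)\ge c_1.
\end{equation}
On the event in \eqref{eq:PZ} the first condition holds, since
$C_1\sqrt t\le\rho/4$. If $|w-y|\le\rho/2$, the second follows from
$D(w+W(t))\ge R-3\rho/4\ge5\rho/4$. Otherwise take $v=(y-w)/|y-w|$. Then
\[
D(w+W(t))-D(w)\ge W(t)\cdot v-\frac{|W(t)|^2}{2|w-y|}
\ge c_1\sqrt t-\frac{C_1^2t}{\rho}\ge\frac{c_1\sqrt t}2\ge2\gamma\rho,
\]
which proves \eqref{eq:deeper}.

Let $\rho_i=(1+\gamma)^i\rho_0$, where $\rho_0\ge1/\kappa$ is a constant, and let
$I\le C\log R$ be the first index with $\rho_I\ge R/2$. Set
$s_0=\lceil2\sqrt d\rho_0\rceil$ and $s_{i+1}=s_i+t(\rho_i)$ for $i<I$. Then
$s_{i+1}\le n_i:=\lceil C_2\rho_i^2\rceil$ with $C_2$ independent of $\rho_0$. Fix
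$\rho_0$ so large that $2\ell(n_i)\le\gamma\rho_i$ for all $i\ge0$. Note that
$n_i\le T$ for $i<I$. Define
\[
\mathcal E_i=\big\{D(W(j))>0\text{ for all }1\le j\le s_i,\ \ D(W(s_i))\ge\rho_i\big\}.
\]
Some lattice direction $v$ has $y\cdot v\ge R/\sqrt d$, and then
$D(jv)\ge j/(2\sqrt d)$ for $0\le j\le R/\sqrt d$. Walking straight in this
direction shows that $\PP(\mathcal E_0)\ge(4d)^{-s_0}$.

Suppose that $\mathcal E_i$ holds, that $W_{s_i}$ satisfies the event in
\eqref{eq:deeper} with $w=W(s_i)$ and $\rho=\rho_i$, and that
$N(n_i)\le\ell(n_i)$. Then $\mathcal E_{i+1}$ holds by \eqref{eq:concat}. As
$W_{s_i}$ is independent of $\FF_{s_i}$, \eqref{eq:trivial} and (H) give
$\PP(\mathcal E_{i+1})\ge c_1\PP(\mathcal E_i)-\min\{an_i,\delta(n_i)\}$. Hence
\[
c_1^{-I}\,\PP(\mathcal E_I)\ge(4d)^{-s_0}
-\sum_{i=0}^\infty c_1^{-i-1}\min\{an_i,\delta(n_i)\}.
\]
Since $\sum_ic_1^{-i}\delta(n_i)<\infty$, the series on the right tends to $0$
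with $a$. So for small $a$ we get $\PP(\mathcal E_I)\ge c\,c_1^I\ge R^{-C}$, and we
take $s=s_I$.
\end{proof}

\section{The capacity estimate and thin sets}\label{sec:cap}

Let $r=\lceil\log^{0.9}T\rceil$, and let $Z$ be uniform on $[-r,r]^d\cap\ZZ^d$ and
independent of $U_1,U_2,\dots$.

\begin{definition}[Thin sets]
For a deterministic set $A\subseteq\ZZ^d$ and an integer $0\le m\le T$ let
\[
\theta_A(m)=\sup_{x\in\ZZ^d}\PP\big(x+Z+W(t)\in A\text{ for some }m\le t\le T\big).
\]
We call $A$ \emph{thin} if $\theta_A(m)\le(m+r^2)^{-0.1}$ for all $0\le m\le T$.
\end{definition}

Subsets and translates of thin sets are thin. This section proves the following.

\begin{prop}\label{prop:thin}
The set $W[0,T]$ is thin with probability at least $1-\exp(-c\log^{1.1}T)$.
\end{prop}

\subsection{The capacity of the trajectory}
Let $h=\lfloor T/2\rfloor$.

\begin{definition}[Weighted capacity]
For $f:\ZZ^d\to[0,\infty)$, a deterministic finite set $A$ and a vertex $z$, let
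\[
\Es_f(z,A)=\PP\Big(z+W(j)\notin A\text{ for all }1\le j\le h,\ \
\sum_{j=0}^hf(z+W(j))\le1\Big),
\]
and let $\capt_f(A)=\sum_{z\in A}f(z)\Es_f(z,A)$.
\end{definition}

The next lemma does not use (H). Its proof is the moment computation behind
Khas'minskii's lemma \cite{Kh}.

\begin{lem}\label{lem:cap}
For every $f$ and every $\lambda>0$,
$\PP\big(\capt_f(W[0,T])>\lambda\big)\le2e^{-\lambda/8}$.
\end{lem}

\begin{proof}
Let $\mathcal E_t$ be the event that step $t+1$ is free, that
$W(t)+W_t(j)\notin W[0,t]$ for all $1\le j\le h$, and that
$\sum_{j=0}^hf(W(t)+W_t(j))\le1$. Since $\Es_f(z,A)$ decreases in $A$, for
$t\le T$ we have
\[
\PP(\mathcal E_t\mid\FF_t)=(1-a)\Es_f(W(t),W[0,t])\ge\tfrac12\Es_f(W(t),W[0,T]).
\]
So $\capt_f(W[0,T])\le2V$, where $V=\sum_{t=0}^TV_t$ and
$V_t=f(W(t))\,\PP(\mathcal E_t\mid\FF_t)$.

On $\mathcal E_t$, Lemma~\ref{lem:local} gives $\sum_{j=0}^hf(W(t+j))\le1$.
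Consequently the sum of $f(W(t))\mathbf 1_{\mathcal E_t}$ over any $h+1$
consecutive times is at most $1$: apply the last bound at the first of these times
at which $\mathcal E_t$ occurs. Two such intervals cover $[0,T]$, so for every $s$,
\[
\EE\Big[\sum_{t=s}^TV_t\Bigm|\FF_s\Big]
=\EE\Big[\sum_{t=s}^Tf(W(t))\mathbf 1_{\mathcal E_t}\Bigm|\FF_s\Big]\le2.
\]
Using this to sum out $t_q,t_{q-1},\dots,t_1$ in turn, we find
\[
\EE V^q\le q!\sum_{0\le t_1\le\dots\le t_q\le T}\EE[V_{t_1}\cdots V_{t_q}]\le q!\,2^q.
\]
Thus $\EE e^{V/4}\le2$, and Markov's inequality completes the proof.
\end{proof}

\subsection{The last exit decomposition}

\begin{lem}\label{lem:exit}
There is a family $\mathcal G$ of at most $CT^{d+1}$ functions with the following
property. If $A\subseteq[-T,T]^d$ has at most $T+1$ vertices and
$\capt_f(A)\le\log^{1.1}T$ for all $f\in\mathcal G$, then $A$ is thin.
\end{lem}

Proposition~\ref{prop:thin} follows by applying Lemma~\ref{lem:cap} to each
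$f\in\mathcal G$ with $\lambda=\log^{1.1}T$ and taking a union bound.

\begin{proof}
We bound $\theta_A(m)$ by downward induction on $m$. Fix $m$, assume the required
bound for all larger values up to $T$, and put $k=m+r^2$. Since
$k\ge\log^{1.8}T$, the number $k$ is large, and in this proof $o(1)$ refers to
$k\to\infty$. Fix $x\in\ZZ^d$, let $Y(t)=x+Z+W(t)$, and let $\mathcal H$ be the
event that $Y(t)\in A$ for some $m\le t\le T$. We must show that
$\PP(\mathcal H)\le k^{-0.1}$. We may assume that $A\ne\emptyset$ and
$x\in[-3T,3T]^d$, as otherwise $\mathcal H$ is empty.

Let $p_t(y)=\PP(Y(t)=y)$. This is at most $(2r+1)^{-d}$ because of $Z$, and at most
$Ct^{-2.95}$ by Lemma~\ref{lem:heat}. Hence
$\|p_t\|_2^2\le\|p_t\|_\infty\le C(t+r^2)^{-2.95}$, and
\begin{equation}\label{eq:green}
\sum_{t=m}^T\|p_t\|_\infty\le Ck^{-1.95},\qquad
\Big(\sum_{t=m}^T\|p_t\|_2\Big)^2\le Ck^{-0.95}.
\end{equation}
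If $k^{3/2}>h$, then $A$ has at most $Ck^{3/2}$ vertices, and a union bound gives
$\PP(\mathcal H)\le Ck^{-0.45}\le k^{-0.1}$. This case includes $m=T$, so it starts
the induction.

Assume now that $k^{3/2}\le h$, and set
\[
n=\lfloor k^{3/2}\rfloor,\qquad M=\min\{k^{10d},h\},\qquad
L=10\,\ell(2M),\qquad b=k^{-0.8}.
\]
Then $m<k\le n\le M\le T/2$, and $L$ is large but $L=k^{o(1)}$. Define a Green
function, a smoothed version of it, and a weight by
\[
g=\sum_{t=m}^np_t,\qquad G(w)=\sum_{y\in\ZZ^d}g(y)e^{-|w-y|/L},\qquad
f=\frac G{L^3b}.
\]
The function $f$ depends on $(m,x)$ but not on $A$. We let $\mathcal G$ consist of
these functions. By Young's inequality and the triangle inequality,
\begin{equation}\label{eq:G}
\|g\|_1\le2k^{3/2},\qquad\|G\|_q\le CL^d\|g\|_q\ \ (q=1,2),\qquad
G(w)\le e^{|w-w'|/L}G(w').
\end{equation}

\smallskip\noindent
\emph{Step 1: cutting at the last exit.} Consider the events
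\begin{gather*}
\mathcal B_1=\{\dist(Y(t),A)\le L\text{ for some }n\le t\le T\},\\
\mathcal B_2=\Big\{\sum_{t=m}^TG(Y(t))>b\Big\},\qquad
\mathcal B_3=\{2N(2M)>L/5\}.
\end{gather*}
The $L$-neighbourhood of $A$ is a union of at most $CL^d$ translates of $A$. So, by
the induction on $m$,
$\PP(\mathcal B_1)\le CL^d\theta_A(n)\le k^{-0.15+o(1)}$. By the Markov and
Cauchy--Schwarz inequalities, \eqref{eq:green} and \eqref{eq:G},
\[
\PP(\mathcal B_2)\le b^{-1}\|G\|_2\sum_{t=m}^T\|p_t\|_2\le k^{-0.15+o(1)}.
\]
By (H), $\PP(\mathcal B_3)\le\delta(2M)\le k^{-3}$.

Let $\Sigma=\{y\in\ZZ^d:L<\dist(y,A)\le L+1\}$. Say that a path $\omega$ starting at
the origin is \emph{good for $y$} if
\[
\dist(y+\omega(j),A)>\tfrac45L\ \text{ for all }0\le j\le M
\qquad\text{and}\qquad\sum_{j=0}^MG(y+\omega(j))\le2b.
\]
Let $u(y)$ be the probability that $W$ is good for $y$.

Suppose that $\mathcal H$ occurs and none of the $\mathcal B_i$ does. Let $t-1$ be
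the last time in $[m,T]$ at which $Y$ is within distance $L$ of $A$. Then
$m<t\le n$ and $y:=Y(t)\in\Sigma$. As $t+M\le2M\le T$, \eqref{eq:concat} shows
that $y+W_t(j)$ is within $L/5$ of $Y(t+j)$ for all $j\le M$. Together with
\eqref{eq:G}, this shows that $W_t$ is good for $y$. For each deterministic $t$
the walk $W_t$ is independent of $Y(t)$, so a union bound over $t$ and $y$ yields
\begin{equation}\label{eq:lastexit}
\PP(\mathcal H)\le k^{-0.15+o(1)}+\sum_{y\in\Sigma}g(y)u(y).
\end{equation}

\smallskip\noindent
\emph{Step 2: joining a good path to $A$.} For $y\in\Sigma$ choose a vertex
$z=z(y)$ of $A$ nearest to $y$. We claim that
\begin{equation}\label{eq:join}
\Es_f(z,A)\ge L^{-C}u(y)-Ck^{-3}.
\end{equation}
Let $R=|y-z|\in(L,L+1]$, so that the open ball of radius $R$ around $y$ is disjoint
from $A$. Since $R^3\le k\le T$, Lemma~\ref{lem:ball} applies to $y-z$. It gives a
time $s\le CL^2\le M$ and an event $\mathcal D\in\FF_s$ of probability at least
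$L^{-C}$, on which $z+W[1,s]$ lies in this ball and $|z+W(s)-y|\le R/2$. By
independence, the event
\[
\mathcal D'=\mathcal D\cap\{W_s\text{ is good for }y\}\cap\mathcal B_3^c
\]
has probability at least $L^{-C}u(y)-k^{-3}$. On $\mathcal D'$, \eqref{eq:concat}
gives
\[
\big|(z+W(s+j))-(y+W_s(j))\big|\le\tfrac12R+\tfrac15L\le\tfrac45L
\qquad\text{for }0\le j\le M.
\]
Hence $z+W[1,s+M]$ is disjoint from $A$. Goodness also implies $G(y)\le2b$, so by
\eqref{eq:G},
\[
\sum_{j=0}^{s+M}G(z+W(j))\le e^2sG(y)+2eb\le CL^2b\le(L^3-1)b.
\]
If $M=h$, then $\mathcal D'$ is contained in the event that defines $\Es_f(z,A)$,
and \eqref{eq:join} follows. Otherwise $M=k^{10d}$, and the same containment holds
once we remove two more events. The first is that $z+W[M,h]$ meets $A$. By
conditioning on $Z=0$ and using the induction on $m$, its probability is at most
\[
(2r+1)^d\theta_A(M)\le Ck^{d/2}k^{-d}\le Ck^{-3}.
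\]
The second is that $\sum_{j=M}^hG(z+W(j))>b$. By Lemma~\ref{lem:heat} and
\eqref{eq:G}, its probability is at most $Cb^{-1}\|G\|_1M^{-1.95}\le k^{-3}$. This
proves \eqref{eq:join}.

\smallskip\noindent
\emph{Step 3: summing.} For each $z\in A$, the definition of $G$ gives
\[
\sum_{y\in\Sigma:\,z(y)=z}g(y)\le e^2G(z)=e^2L^3bf(z).
\]
Also $\capt_f(A)\le\log^{1.1}T\le k^{0.65}$, because $k\ge\log^{1.8}T$. Therefore,
by \eqref{eq:join},
\[
\sum_{y\in\Sigma}g(y)u(y)\le k^{o(1)}\big(b\capt_f(A)+k^{-3}\|g\|_1\big)
\le k^{-0.15+o(1)}.
\]
With \eqref{eq:lastexit} we conclude that
$\PP(\mathcal H)\le k^{-0.15+o(1)}\le k^{-0.1}$.
\end{proof}

\begin{remark}
Up to small losses in the exponents, $\|g\|_2^2$ is at most $k^{2-d/2}$, and the
proof needs $\|g\|_2^2\ll b\ll1/\log T$. At the lowest scale $k=r^2$ this asks for
$r^{d-4}\gg\log T$. The next section needs $r\ll\log T$. The two requirements are
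compatible exactly when $d\ge6$.
\end{remark}

\section{Concatenation}\label{sec:concat}

We now show that two walks with thin pasts have a fair chance never to disagree
again. Let $p=\frac12(4d)^{-dr}$.

\begin{lem}\label{lem:forget}
Let $0\le s\le t\le T$. On the event that $W[0,t]$ and $W_s[0,t-s]$ are both thin,
\[
\PP\big(N(s,T)=N(s,t)\mid\FF_t\big)\ge p.
\]
\end{lem}

\begin{proof}
Condition on $\FF_t$, and let
\[
A=\big(W[0,t]-W(t)\big)\cup\big(W_s[0,t-s]-W_s(t-s)\big)
\]
be the union of the two pasts, each seen from its endpoint. Then
$\theta_A(0)\le2r^{-0.2}\le\frac14$. So we can fix a vertex $y\in[-r,r]^d$ such that
an independent ORRW started at $y$ meets $A$ during $[0,T]$ with probability at
most $\frac14$. Let $\Gamma$ be a shortest lattice path from $0$ to $y$, and let
$n\le dr$ be its length. Consider the following events.
\begin{enumerate}
\item Steps $t+1,\dots,t+n$ are free, and their directions are those of $\Gamma$.
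\item $y+W_{t+n}(j)\notin A$ for all $0\le j\le T$.
\item Step $t+n+j+1$ is free for every $0\le j\le T$ with $y+W_{t+n}(j)\in\Gamma$.
\end{enumerate}
Event (1) has probability at least $(4d)^{-dr}$ and is independent of the pair
(2), (3). Event (2) fails with probability at most $\frac14$. At most $j+1$
vertices of $\Gamma$ can be reached from $y$ in $j$ steps, so by
Lemma~\ref{lem:heat} event (3) fails with probability at most
\[
a\Big(1+C\sum_{j\ge1}(j+1)j^{-2.95}\Big)\le Ca\le\tfrac14.
\]
Thus all three events occur with probability at least $p$. When they do, $W$ and
$W_s$ both follow the steps of $\Gamma$. At time $t+n$ the past of each walk, seen
from its endpoint, lies in $(A\cup\Gamma)-y$. Lemma~\ref{lem:local}, applied to $W$
and to $W_s$, shows that both then copy the first $T$ steps of $W_{t+n}$. In
particular they have no disagreement in $(t,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
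Fix $s\le T$ and let $\tau_1,\tau_2,\dots$ be the successive disagreements of $W$
and $W_s$. These are stopping times, possibly infinite. Let $\Omega_i$ be the event
that $\tau_i\le T$ and that $W[0,\tau_i]$ and $W_s[0,\tau_i-s]$ are thin. Subsets of
thin sets are thin, so $\Omega_{i+1}\subseteq\Omega_i\cap\{\tau_{i+1}\le T\}$.
Applying Lemma~\ref{lem:forget} on each event $\{\tau_i=t\}$, we get
$\PP(\Omega_{i+1})\le(1-p)\PP(\Omega_i)$.

Let $I=\lfloor\ell(T)\rfloor$. If $N(s,T+1)>\ell(T+1)$ then $N(s,T)\ge I$, so either
$\Omega_I$ occurs or one of $W[0,T]$ and $W_s[0,T]$ is not thin. By
Proposition~\ref{prop:thin} and a union bound over $s$,
\[
\PP\big(N(T+1)>\ell(T+1)\big)\le(T+1)\Big(e^{-p(I-1)}+2\exp(-c\log^{1.1}T)\Big).
\]
For large $T$ we have
$p(I-1)\ge\exp(\log^{0.95}T-C\log^{0.9}T)\ge\log^2T$, and the right-hand side is at
most $\delta(T+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

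Take $a_0$ and $T_0$ from Theorem~\ref{thm:step}, and let
$a\le\min\{a_0,\delta(T_0)/T_0\}$. By \eqref{eq:trivial}, (H) holds up to time
$T_0$, and hence at all times. Lemmas~\ref{lem:moments} and~\ref{lem:heat}
therefore hold for every $T$. The latter gives $\sum_t\PP(W(t)=x)<\infty$ for each
$x$, and transience follows from the Borel--Cantelli lemma.

By \eqref{eq:cauchy}, $\sigma_n$ converges as $n\to\infty$ along dyadic integers.
Its limit $\sigma$ lies in $[0.9/\sqrt d,1.1/\sqrt d]$ by Lemma~\ref{lem:moments}.
Fix $K>0$. For large $t$ choose a dyadic $n\in[t^{2/3},2t^{2/3})$, let
$J=\lceil Kt/n\rceil$, and define
\[
S(i)=\sum_{j=0}^{i-1}W_{jn}(n),
\]
interpolated linearly. This is a random walk with i.i.d.\ centred steps of
covariance $\sigma_n^2n\,\mathrm{Id}$ and fourth moment at most $Cn^2$. Since
$t/n\to\infty$, the processes $\{S(st/n)/\sqrt t\}_{s\le K}$ converge weakly to
$\sigma B$. Indeed, the finite-dimensional distributions converge by Lyapunov's
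central limit theorem, and tightness follows from Kolmogorov's criterion and the
bound $\EE|S(i)-S(j)|^4\le Cn^2(i-j)^2$.

It remains to compare $W$ with $S$. By \eqref{eq:concat},
\[
\sup_{s\le K}|W(st)-S(st/n)|\le2JN(Jn)+2\max_{j<J}\max_{u\le n}|W_{jn}(u)|.
\]
By (H), with probability tending to one the first term is at most
$2J\ell(Jn)$, which is below $t^{0.4}$ once $t$ is large in terms of $K$. By
Lemma~\ref{lem:moments}, for any $\varepsilon>0$ the second term exceeds
$\varepsilon\sqrt t$ with probability at most $CJn^2/(\varepsilon^4t^2)$, which
tends to $0$. So the left-hand side divided by $\sqrt t$ tends to $0$ in
probability, and $\{W(st)/\sqrt t\}_{s\le K}$ converges weakly to $\sigma B$. \qed

\begin{thebibliography}{99}

\bibitem{BP} A.~Bou-Rabee and Y.~Peres.
Once-reinforced random walk on $\ZZ^d$ has range exponent at least $d/(d+1)$.
arXiv:2610.00090, 2026.

\bibitem{CKS} A.~Collevecchio, D.~Kious and V.~Sidoravicius.
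The branching-ruin number and the critical parameter of once-reinforced random
walk on trees. \emph{Comm. Pure Appl. Math.} 73:210--236, 2020.

\bibitem{CT1} A.~Collevecchio and P.~Tarr\`es.
Once-reinforced and self-interacting random walks beyond exchangeability.
arXiv:2509.04318, 2025.

\bibitem{CT2} A.~Collevecchio and P.~Tarr\`es.
Transience and diffusion for once-reinforced random walk on periodic lattices.
arXiv:2612.32408, 2026.

\bibitem{Davis} B.~Davis.
Reinforced random walk. \emph{Probab. Theory Related Fields} 84:203--229, 1990.

\bibitem{DKL} R.~Durrett, H.~Kesten and V.~Limic.
Once edge-reinforced random walk on a tree.
\emph{Probab. Theory Related Fields} 122:567--592, 2002.

\bibitem{EK} D.~Elboim and G.~Kozma.
Once-reinforced random walk in high dimensions. arXiv:2601.17972, 2026.

\bibitem{ES} D.~Elboim and A.~Sly.
Infinite cycles in the interchange process in five dimensions.
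arXiv:2211.17023, 2022.

\bibitem{Kh} R.~Z.~Khas'minskii.
On positive solutions of the equation $\mathfrak Au+Vu=0$.
\emph{Theory Probab. Appl.} 4:309--318, 1959.

\bibitem{KSS} D.~Kious, B.~Schapira and A.~Singh.
Once reinforced random walk on $\ZZ\times\Gamma$. arXiv:1807.07167, 2018.

\bibitem{KS} D.~Kious and V.~Sidoravicius.
Phase transition for the once-reinforced random walk on $\ZZ^d$-like trees.
\emph{Ann. Probab.} 46:2121--2133, 2018.

\end{thebibliography}

\end{document}
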